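# Zero-error capacity and codes for tandem duplications of length at most four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Data stored in living DNA is exposed to tandem duplications, in which a substring is copied next to itself. The best rate for correcting any number of duplications of length at most $k$ is known for $k\le3$, the range in which every string has a unique duplication root. This paper determines it for $k=4$ over every alphabet, and for all $k\ge4$ over the ternary alphabet. For DNA and $k=4$, it equals $\log 2.6082\approx1.383$ bits per symbol and is achieved by an explicit code with a linear-time decoder. We also show that confusability for $k=4$ is decidable in polynomial time, although it was conjectured to be undecidable for $k>3$. Finally, for $k\in\{3,4\}$ and alphabet size at least four, we construct polynomial-time codes that correct $\delta n$ edits in addition to the duplications, at a rate within $O(\delta\log^3(1/\delta))$ of capacity.

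## I. Introduction

DNA can hold data densely and for long periods, but a string stored in an organism mutates as it is replicated. Two common kinds of mutation are edits (insertions, deletions and substitutions of single symbols) and tandem duplications. A *tandem duplication* of length $j$ replaces a substring $u$ of length $j$ by $uu$. For example, $\mathsf{GATC}$ may become $\mathsf{GAT\underline{AT}C}$.

Jain, Farnoud, Schwartz and Bruck [2] introduced codes correcting any number of duplications of length at most $k$. For $k\le3$, removing repeats in any order leads to a unique *root*, so the repeat-free strings form a code. This code has optimal rate for $k\le2$ [2] and, by Kovačević [3], for $k=3$. For $k=4$, roots are no longer unique [2], and the descendants of a string need not form a regular language [8], [9]. Codes for $k\ge4$ were first given by Chee, Chrisnata, Kiah and Nguyen [5], and restricted patterns of longer duplications are treated in [6]. The capacity for $k\ge4$ is left open in [3]. In [4], deciding whether two strings have a common descendant is conjectured to be undecidable for $k>3$.

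Duplications combined with edits were studied by Tang and Farnoud [7] and by Tang, Wang, Lou, Gabrys and Farnoud [1]. The latter work, which is our starting point, corrects duplications of length at most three and a constant number $p$ of edits with about $8p\log_q n$ extra symbols. Recent progress on substring edits [15] also concerns a constant number of errors. Two problems are posed in [1]: to handle longer duplications, and to handle a linear number of edits.

Let $C_q(k)$ denote the zero-error capacity for alphabet size $q$. Our main result (Theorems 8 and 12) is that, for every $q\ge3$,
$$C_q(4)=\log\lambda_q,$$
where $t=1/\lambda_q$ is the positive solution of
$$\frac1{1+t+t^2}-\frac{t^2}{1+t^2}=(q-3)\Big(1+t^2-\frac1{1+t+t^2+t^3+t^4}\Big).\tag{1}$$
Thus $\lambda_3\approx1.2207$ and $\lambda_4\approx2.6082$. The corresponding value for $q=4$ and $k=3$ is $2.6590$. We also determine $C_3(k)$ for all $k\ge4$ (Theorem 12), decide confusability for $k=4$ in polynomial time (Theorem 14), and correct a linear number of edits at rates approaching capacity (Theorem 18).

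The first difficulty is the loss of unique roots. The standard example is $012101212$, whose roots are $012$ and $0121012$ [2], [4]. We show that adding the single rule $abcbabc\to abc$ restores uniqueness. This rule is an identity of idempotent semigroups [10], and adding it is a step of Knuth–Bendix completion.

The second difficulty is the converse, because strings with the same normal form need not be confusable. We generate a random string and show that every possible codeword can imitate it with sufficiently large probability. This is a fractional packing argument in the sense of Shannon [12]. Kovačević [3] used disjoint random events in a related way for $k=3$.

The third difficulty is that, for $k=4$, one edit inside nested duplications can change a long part of the normal form. We show that this part consists of boundedly many stretches that the decoder can recognize and shorten. The remaining damage is repaired by a protected sketch, following [1], [13], [14].

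Section II gives notation. Section III constructs the code, and Section IV proves its optimality for $q\ge4$. Section V treats ternary alphabets and confusability. Section VI adds edits, and Section VII concludes.

## II. Notation and Preliminaries

Let $\Sigma_q=\{0,\dots,q-1\}$, where $q\ge3$ is constant. Logarithms are to base 2. In patterns such as $abcb$, different letters stand for different symbols.

Let $D_k(x)$ be the set of *descendants* of $x$, the strings obtained from it by zero or more duplications of length at most $k$. Two strings are *$k$-confusable* if they have a common descendant. A *$k$-code* is a set of strings no two of which are $k$-confusable. Let $A_q(n,k)$ be the largest size of a $k$-code in $\Sigma_q^n$, and let
$$C_q(k)=\limsup_{n\to\infty}\tfrac1n\log A_q(n,k).$$

We use five reduction rules:

- (R1) $aa\to a$;
- (R2) $abab\to ab$;
- (R3) $abcabc\to abc$;
- (R4) $abcbabc\to abc$;
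- (R5) $abcdabcd\to abcd$.

Each has the form $vwv\to v$, where $w=b$ in (R4) and $w$ is empty otherwise. We call $v$ the *core* and $wv$ the *loop*. The loop lengths are $1,2,3,4,4$.

**Lemma 1.** *Under each of the rule sets* (R1)–(R2), (R1)–(R3) *and* (R1)–(R5), *every string reduces to exactly one string to which no rule of the set applies.*

The proof is in Appendix A. We denote these three strings by $\rho_2(x)$, $\rho_3(x)$ and $\rho_4(x)$. The first two are the usual roots. We call $\rho_2(x)$ the *skeleton* of $x$ and $\rho_4(x)$ its *canonical form*. Write $x\equiv_k y$ if $\rho_k(x)=\rho_k(y)$. This relation is preserved under concatenation.

The string $\rho_k(x)$ can be computed in linear time with a stack. Indeed, $\rho_k(xa)$ is either $\rho_k(x)a$ or is obtained from it by deleting one loop at its end.

**Lemma 2** ([2]; see also [4]). *Two strings are $2$-confusable if and only if they have the same skeleton.*

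Hence, for $k\ge2$, two strings are $k$-confusable if and only if they have descendants with the same skeleton. This observation is used for $k=3$ in [4].

## III. Codes for duplications of length at most four

We first show that canonical forms survive the channel, and then count them.

### A. Code construction

**Lemma 3.** *For $k\in\{2,3,4\}$ and $|u|\le k$, we have $uu\equiv_k u$. If $u$ is ternary and $|u|=5$, then $uu\equiv_4u$.*

*Proof.* We use induction on $|u|$ and may assume that $u$ is a skeleton. If $u=wa$ and $w$ begins with $a$, then $uu=wawa\equiv_2wwa$, and the claim follows from that for $w$. If the symbols of $u$ are distinct, one of the rules applies directly. The remaining patterns are $abcb$, $abac$, $abcab$, $abcac$ and $abacb$. For the first two, (R4) gives
$$(abcbabc)b\to abcb,\qquad a(bacabac)\to abac.$$
For the last three, (R2) turns $uu$ into $abcabcab$, $abcabcac$ and $abacbacb$, respectively. Then (R3) gives $u$. ∎

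**Construction 1.** Let $\mathcal C_n=\{x\in\Sigma_q^n:\rho_4(x)=x\}$ be the set of *canonical* strings of length $n$.

**Theorem 4.** *The code $\mathcal C_n$ corrects any number of duplications of length at most four, and of length at most five if $q=3$. Decoding takes linear time.*

*Proof.* By Lemma 3, every descendant $y$ of $x\in\mathcal C_n$ satisfies $\rho_4(y)=x$. ∎

### B. Code rate

A position of a string is *fresh* if its symbol differs from each of the (at most four) symbols just before it. We give each position $i\ge5$ of a skeleton $x$ a *label*. If $i$ is not fresh, the label is the least $j\in\{2,3,4\}$ with $x_{i-j}=x_i$. If $i$ is fresh, the label is $f_h$, where $x_i$ is the $h$-th smallest symbol absent from the preceding four. A skeleton is determined by its first four symbols and its labels.

The *state* of a canonical string of length at least four is the longest pattern in the first column below that matches a suffix of it. The middle columns give the next state for each label. A dash means that the label is impossible or completes the left side of a rule. The last column uses the notation $g_m=1+t+\dots+t^m$.

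| State | 2 | 3 | 4 | Fresh (number of labels) | Weight |
|---|---|---|---|---|---|
| $abcd$ | $abcb$ | $abca$ | $abcda$ | $abcd$ $(q-4)$ | $g_3/g_4$ |
| $abcda$ | $abcb$ | $abca$ | $abcdab$ | $abcd$ $(q-4)$ | $g_2/g_4$ |
| $abcdab$ | $abcb$ | $abca$ | $abcdabc$ | $abcd$ $(q-4)$ | $g_1/g_4$ |
| $abcdabc$ | $abcb$ | $abca$ | – | $abcd$ $(q-4)$ | $1/g_4$ |
| $abca$ | $abcb$ | $abcab$ | – | $abcd$ $(q-3)$ | $g_1/g_2$ |
| $abcab$ | $abcb$ | – | – | $abcd$ $(q-3)$ | $1/g_2$ |
| $abac$ | $abcb$ | $abca$ | – | $abcd$ $(q-3)$ | $1$ |
| $abcba$ | $abcbab$ | $abca$ | – | $abcd$ $(q-3)$ | $1/(1+t^2)$ |
| $abcb$ | – | – | $abcba$ | $abac$ $(q-3)$ | $(q-3)t+t/(1+t^2)$ |
| $abcbab$ | – | – | – | $abac$ $(q-3)$ | $(q-3)t$ |

The table defines a labeled graph $G_4$. Canonical strings of length $n$ correspond to choices of the first four symbols followed by a path of length $n-4$.

**Lemma 5.** *For $q\ge4$, we have $|\mathcal C_n|=\Theta(\lambda_q^n)$ and $\lambda_q>5/2$.*

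*Proof.* For $t>0$, the left side of (1) decreases from $1$ to $-1$, and the right side is nondecreasing from $0$. So the solution is unique. At $t=2/5$, the left side is below $0.51$ and the right side is above $0.55$. Hence $\lambda_q>5/2$.

Let $t=1/\lambda_q$. We claim that the weight of each state is $t$ times the sum of the weights of its successors, counted with multiplicity. For the state $abcab$, this is equation (1). Substituting that equation gives the claim for $abca$, and then for $abac$ and $abcba$. For $abcb$ and $abcbab$, it is immediate. For the first four states, it follows from the equation for $abac$ and the identity $1-tg_3/g_4=1/g_4$.

The weights therefore form a positive eigenvector with eigenvalue $\lambda_q$. So there are $\Theta(\lambda_q^n)$ paths of length $n$ from each state. ∎

Counting paths by dynamic programming gives a polynomial-time enumerative encoder for $\mathcal C_n$.

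## IV. Upper bound for alphabets of size at least four

Many non-confusable strings can share one canonical form. For example, $01112$ and $012012$ are not $4$-confusable, since no descendant of the first contains $20$. In this section, we show that such strings are too long to improve the rate.

### A. A random string with a given canonical form

Let $\theta=2/5$ and fix a canonical string $r$. The following process keeps a stack, initially $r$, and writes an output from right to left. Each step has two parts.

1. For each of (R3), (R4) and (R5) whose core matches the end of the stack, with probability $\theta^{\ell}$ the corresponding loop is appended to the stack, where $\ell$ is the loop length. These choices are mutually exclusive. With the remaining probability nothing is appended, and the step is called *plain*.
2. The last symbol of the stack is removed and placed at the front of the output.

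A step is plain with probability at least $\beta=1-\theta^3-2\theta^4=0.8848$, and $\beta^3>\theta$. The expected change in stack length is always at most $-1+3\theta^3+8\theta^4<0$. So the stack empties almost surely. Let $Z$ be the final output.

A *detour* at a stack $u$ is a sequence of zero or more steps that starts and ends at $u$ and removes no symbol of $u$. From any nonempty stack $u$, the process almost surely makes a detour and then a plain step. Let $e(u)$ denote the last two symbols of $u$.

**Lemma 6.** *Suppose a detour at $u$ writes a nonempty string $\gamma$. Let $v$ consist of the last four symbols of $u$, or all of $u$ if $|u|<4$. Then $\gamma$ ends with $e(u)$, and there is a string $\eta$ with $v\eta\in D_4(v)$ and $e(u)\eta\equiv_2e(u)\gamma$.*

*Proof.* The loops of (R3)–(R5) end with their cores, so appending one does not change the last three symbols of the stack. Hence the first two steps write the two symbols of $e(u)$, and $\gamma$ ends with $e(u)$.

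We maintain the following invariant. When the stack is $uw$ and the detour has so far written $\gamma'$, there is a string $\eta'$ with
$$vw\eta'\in D_4(v),\qquad e(uw)\eta'\equiv_2e(uw)\gamma'.$$
This holds initially with empty strings. Moving the last symbol of $w$ to the front of both $\gamma'$ and $\eta'$ preserves it.

When a loop is appended, its core is a suffix of $vw$. For (R3) and (R5), one duplication inserts the loop, and $\eta'$ is unchanged. For (R4), two duplications give
$$abc\to abcbc\to abc\cdot babc\cdot bc.$$
We then replace $\eta'$ by $bc\,\eta'$, which preserves the invariant because the stack ends with $bc$. At the end of the detour $w$ is empty, and the lemma follows. ∎

**Lemma 7.** *If $\rho_4(x)=r$, then with probability at least $\theta^{|x|-|r|}$ some string in $D_4(x)$ has the same skeleton as $Z$.*

*Proof.* Let $\rho_2(x)=s_1\cdots s_m$. In the stack computation of $\rho_2(x)$, the stack length changes by $1$, $0$ or $-1$ at each symbol. For each $i\le m$, mark the last symbol of $x$ that raises it from $i-1$ to $i$. This gives
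$$x=s_1\alpha_1s_2\alpha_2\cdots s_m\alpha_m.$$
While $\alpha_i$ is read, the stack retains $s_1\cdots s_i$, and it returns to this string at the end. The cores of (R1) and (R2) have length at most two, so
$$s_{i-1}s_i\alpha_i\equiv_2s_{i-1}s_i,\tag{2}$$
where $s_0$ is empty. Call $i$ *intact* if $\alpha_j$ is empty for every $j\ge1$ with $i-3\le j\le i-1$. At most $3(|x|-m)$ indices are not intact.

Let $u_i=\rho_4(s_1\cdots s_i)$, so that $u_m=r$. By induction, $u_i$ and $s_1\cdots s_i$ have the same last three symbols. Indeed, $u_{i-1}s_i$ and $s_1\cdots s_i$ then have the same last four symbols. So (R1) and (R2) do not apply, and the other rules preserve the last three symbols.

Thus either $u_i=u_{i-1}s_i$, in which case we call $i$ a *push*, or $u_{i-1}s_i$ is $u_i$ followed by a loop of (R3)–(R5) whose core ends $u_i$. The lengths of these loops sum to $m-|r|$.

Consider the event that the process passes from $u_i$ to $u_{i-1}$, for $i=m,\dots,1$, as follows.

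- If $i$ is not a push, it immediately takes the step that appends the corresponding loop.
- If $i$ is a push and is not intact, it immediately takes a plain step.
- If $i$ is an intact push, it makes an arbitrary detour and then a plain step.

The third requirement is met with probability one. So the event has probability at least
$$\theta^{m-|r|}\beta^{3(|x|-m)}\ge\theta^{|x|-|r|}.$$

On this event, $Z=s_1\gamma_1\cdots s_m\gamma_m$, where $\gamma_i$ is written by a detour and is empty unless $i$ is an intact push. For an intact push, the last four symbols of $u_i$ (or all of them, if there are fewer) appear in $x$ immediately before $\alpha_i$. Apply Lemma 6 at these places from right to left, so that no insertion disturbs a place yet to be used. We obtain
$$x'=s_1\eta_1\alpha_1\cdots s_m\eta_m\alpha_m\in D_4(x),$$
where $s_{i-1}s_i\eta_i\equiv_2s_{i-1}s_i\gamma_i$, and $\eta_i$ is empty if $\gamma_i$ is.

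Now, for $i=1,\dots,m$, replace $\eta_i$ by $\gamma_i$ and then delete $\alpha_i$. Each nonempty $\gamma_j$ ends with $s_{j-1}s_j$, so both operations take place just after a copy of $s_{i-1}s_i$. By Lemma 6 and (2), they preserve the skeleton. Hence $x'\equiv_2Z$. ∎

### B. The capacity

**Theorem 8.** *For $q\ge4$, we have $A_q(n,4)=\Theta(\lambda_q^n)$. In particular, $C_q(4)=\log\lambda_q$, and the redundancy of Construction 1 is optimal up to an additive constant.*

*Proof.* Consider the codewords of a $4$-code that have canonical form $r$. By Lemma 2, their events in Lemma 7 are disjoint. Therefore
$$\sum_{x:\ \rho_4(x)=r}\theta^{|x|-|r|}\le1 .$$
A code of length $n$ thus has at most $(5/2)^{n-|r|}$ such codewords. Summing over $r$ and using Lemma 5,
$$|\mathcal C_n|\le A_q(n,4)\le\sum_{m\le n}|\mathcal C_m|\,(5/2)^{n-m}=O(\lambda_q^n).\qquad∎$$

## V. Ternary alphabets and the confusability problem

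Since $\lambda_3<5/2$, the ternary case needs a different converse. We develop a description of descendants that gives this converse for every $k\ge4$. It also yields an algorithm for confusability.

### A. Turns

Over any alphabet, a *turn* is an occurrence of a substring $ab^jc$ with $j\ge1$. Its *type* is $abc$ and its *width* is $j$. Let $T(x)$ be the sequence of types of the turns of $x$.

**Lemma 9.** *Let $x=yuz$ and $x'=yuuz$.*

1. *If $u$ has at least two distinct symbols, the turns of $x$ are those of $yu$ and $uz$, with the turns of $u$ counted once. The turns of $x'$ are those of $yu$, then those of $uu$ that meet both copies, then those of $uz$.*
2. *If $u$ has at most two distinct symbols, then $T(x')=T(x)$ and no width decreases.*
3. *If $x$ has a turn, its skeleton is determined by $T(x)$ and its first and last symbols.*

*Proof.* Part 1 holds because $u$ cannot lie in the middle run of a turn. Part 2 follows from part 1 if $u$ has two distinct symbols. Otherwise the duplication only lengthens a run.

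For part 3, we may assume by part 2 that $x$ is a skeleton. Its maximal two-symbol substrings have the form $bc$ or $bcb$, and consecutive ones share the middle symbol of a turn. After a turn $abc$, this substring is $bc$ if the next type begins with $bc$, and it is $bcb$ if the next type begins with $cb$. The first and last such substrings are determined by the end symbols. ∎

Fix a cyclic order on each set of three symbols. A type has *sign* $+$ if it follows this order and sign $-$ otherwise. Among turns on the same three symbols, $abc$ is followed by $bca$, which has the same sign, or by $cba$, which has the opposite sign. Such a sequence is therefore determined by its first type and its signs.

The following moves replace one turn, of sign $\varepsilon$, by several. By Lemma 9, they leave all other types and widths unchanged.

- (T1) If $j\le k-2$, duplicating $ab^jc$ gives $\varepsilon\to\varepsilon\varepsilon\varepsilon\varepsilon$, with widths $j,1,1,j$.
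- (T2) If the width is $1$ and $k\ge4$, then $abc\to abcbc\to abcbabcbc$ gives $\varepsilon\to\varepsilon\bar\varepsilon\varepsilon$, all of width $1$. Here $\bar\varepsilon$ is the opposite sign.
- (T3) If the width is $1$ and $k\ge6$, then
$$012\to012012\to01212012\to01\,212010\,12\to01\,212010\,212010\,12$$
gives $+\ \to\ {+}{+}{+}{-}{-}{+}{+}{+}$, all of width $1$.

Let $G=\langle A,B\mid A^3=B^3=1\rangle$ be the free product of two cyclic groups of order three. For a sign string $w$, let $\varphi(w)\in G$ be the product, over its adjacent pairs in order, of $A$ for $++$, $B$ for $--$, and $1$ for unequal signs. Moves (T1) and (T2) preserve $\varphi$. Call $w$ *reduced* if neither move can be undone. This means that all runs have length at most three and all interior runs have length at least two.

**Lemma 10.** *If $w$ begins and ends with $\varepsilon$ and $\varphi(w)=1$, then a turn of width $1$ and sign $\varepsilon$ can be expanded into $w$ by* (T1) *and* (T2).

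*Proof.* Undo moves until $w$ is reduced. Its runs of length two or three then contribute nontrivial powers of $A$ and $B$ alternately. Such a product is not $1$ in a free product unless it is empty. So $w$ has no interior run and no run longer than one, and hence $w=\varepsilon$. ∎

### B. The ternary capacity

Let $q=3$, and let $\mu_k$ be the positive root of $\mu^k=\mu+1$. For $q=3$, equation (1) reads $t^3+t^4=1$, so $\mu_4=\lambda_3$.

Let $c_j(w)$ be $j|w|$ plus the number of sign changes in $w$. Each further sign adds $k-1$ or $k$ to $c_{k-1}$. Hence there are $\Theta(\mu_k^m)$ sign strings with $c_{k-1}(w)\le m$. Each interior run of a reduced string adds $3$ or $4$ to $c_1$. Hence there are $\Theta(\mu_4^m)$ reduced strings with $c_1(w)\le m$.

The middle runs of two consecutive turns of opposite sign are not adjacent. So the length of a ternary string is at least the sum of its widths plus its number of sign changes. Conversely, each nonempty $w$ is the sign string of a skeleton of length $c_1(w)+2$. This skeleton is canonical exactly when $w$ is reduced.

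**Construction 2.** For each nonempty $w$ with $c_{k-1}(w)+2\le n$, take such a skeleton. Lengthen every turn to width $k-1$, and repeat the last symbol until the length is $n$.

If all widths are at least $k-1$, no substring of length at most $k$ has three distinct symbols. By Lemma 9, every descendant then has the same turn sequence and the same property. So Construction 2 is a $k$-code of size $\Theta(\mu_k^n)$.

For the converse, let $k=4$ or $k\ge6$. Call a turn *open* if its width is at most $k-2$. Let $x\in\Sigma_3^n$ have an open turn. Apply (T1) to its first and last open turns, which may coincide. If the sign is $-$, also apply (T2) to one new turn of width $1$. We obtain a descendant with sign string $\pi g\omega$ such that:

- $g$ begins and ends with a turn of sign $+$ and width $1$, possibly the same turn;
- apart from $O(1)$ signs, $\pi$ and $\omega$ come from the turns of $x$ before its first open turn and after its last.

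The length bound above gives
$$c_{k-1}(\pi)+c_1(g)+c_{k-1}(\omega)\le n+O(1).\tag{3}$$

Let $N$ be the normal closure of $AB$ in $G$, which has index three. The *signature* of $x$ consists of its end symbols, its first type, $\pi$, $\omega$, and one more entry. This entry is $\varphi(g)$ if $k=4$, and the coset $\varphi(g)N$ if $k\ge6$.

**Lemma 11.** *Two strings with the same signature are $k$-confusable.*

*Proof.* For sign strings that begin and end with $+$, let $w\circ w'$ be their concatenation with the two adjacent end signs merged into one. Then $\varphi(w\circ w')=\varphi(w)\varphi(w')$. Every element of $G$ is the value of such a string, since $\varphi({+}{+})=A$ and $\varphi({+}{-}{-}{+})=B$.

Let the two middle parts be $g$ and $g'$, and suppose first that $\varphi(g)=\varphi(g')$. Choose $h$ with $\varphi(h)=\varphi(g)^{-1}$. By Lemma 10, we can expand the last turn of $g$ into $h\circ g'$, and the first turn of $g'$ into $g\circ h$. Both strings then have sign string $\pi(g\circ h\circ g')\omega$. They have the same skeleton by Lemma 9, and so they are confusable.

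Now let $k\ge6$. Let $\Gamma$ be the set of values $\varphi(w)$ of the strings $w$ obtained from a $+$ turn of width $1$ by (T1)–(T3). It is closed under products, by expanding the last turn. It is also closed under conjugation. Indeed, if $\varphi(h')=\varphi(h)^{-1}$, we can obtain $h\circ h'$ by Lemma 10 and then expand the merged sign to get $h\circ w\circ h'$.

By (T3), $\Gamma$ contains $A^2BA^2$ and hence its conjugate $AB$. It also contains $(AB)^{-1}$, because
$$AB\cdot B^{-1}(AB)B\cdot B^{-2}(AB)B^2=A^3B^3=1.$$
Thus $N\subseteq\Gamma$. Expanding the first turn of $g$ can therefore change its value to $\varphi(g')$, and the first case applies. ∎

**Theorem 12.** *We have $C_3(4)=C_3(5)=\log\mu_4$, and $C_3(k)=\log\mu_k$ for all $k\ge6$.*

*Proof.* There are $\Theta(\mu_4^n)$ canonical ternary strings of length at most $n$. Pad them to length $n$ by repeating the last symbol. By Lemma 3, they form a $5$-code. Together with Construction 2, this gives the lower bounds.

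For the upper bounds, let $k=4$ or $k\ge6$. The strings of length $n$ without an open turn have $O(\mu_k^n)$ skeletons, and a code contains at most one string with each skeleton. The other codewords have distinct signatures by Lemma 11.

Undoing (T1) or (T2) preserves $\varphi$ and does not increase $c_1$. So $\varphi(g)$ takes $O(\mu_4^m)$ values when $c_1(g)\le m$. By (3), the number of signatures is $O(n^2\mu_4^n)$ for $k=4$ and $O(n\mu_k^n)$ for $k\ge6$. Finally, $C_3(5)\le C_3(4)$. ∎

### C. Deciding confusability

Let $k=4$ and let $q$ be arbitrary. For a type $\tau$, let $[\tau]$ be the set of turn sequences on the symbols of $\tau$ that begin with $\tau$, end with the sign of $\tau$, and have $\varphi=1$. By Lemma 10, these are exactly the sequences that (T1) and (T2) generate from a turn of type $\tau$ and width $1$.

Call two consecutive turns *tight* if they form a substring $abcd$. Define a language $\mathcal L(x)$ from $T(x)$ as follows.

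1. Replace a turn of type $abc$ by $[abc]$ if its width is $1$, and by $abc\,([bca][cab]\,abc)^*$ if its width is $2$. Keep wider turns as they are.
2. After the second turn of each tight pair $abcd$, insert $([cda][dab][abc][bcd])^*$.

**Lemma 13.** $\mathcal L(x)=\{T(y):y\in D_4(x)\}$.

The proof is in Appendix B.

**Theorem 14.** *Whether two strings are $4$-confusable can be decided in polynomial time.*

*Proof.* If one of the strings has no turn, they are confusable exactly when their skeletons agree. Otherwise, by Lemmas 2, 9 and 13, $x$ and $y$ are confusable exactly when their first symbols agree, their last symbols agree, and $\mathcal L(x)\cap\mathcal L(y)\ne\varnothing$.

The definition of $\mathcal L(x)$ gives a finite automaton with $O(|x|)$ edges, each labeled by a type $\tau$ or a set $[\tau]$. It is a path with at most one cycle attached at each state.

Define the *value* of a turn sequence as $\varphi$ of its longest suffix on a single set of three symbols. All sequences leading to a given state have the same value. Indeed, every member of $[\tau]$ acts as $\tau$ does, and a cycle from step 1 multiplies the value by $A^3$ or $B^3$. A cycle from step 2 starts and ends with value $1$. As reduced words in $G$, these values have length $O(|x|)$.

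An edge $[\tau]$ can therefore be simulated as follows. Read $\tau$, and continue reading turns on the same symbols. Stop at a turn with the sign of $\tau$, provided the current value equals that of the target state. By cancellation in $G$, this accepts exactly $[\tau]$.

The current value can be kept on a stack as a reduced word. It can be compared with a given word by popping and restoring. Since the value depends only on the input read, one stack serves the automata of both $x$ and $y$. Thus $\mathcal L(x)\cap\mathcal L(y)$ is accepted by a pushdown automaton of polynomial size. Its emptiness is decidable in polynomial time. ∎

## VI. Correcting duplications and a linear number of edits

In this section, $q\ge4$ and $k\in\{3,4\}$ are fixed. Duplications and at most $p$ edits may occur in any order, and "canonical" refers to $\rho_k$.

For $k=3$, canonical strings are described by a graph $G_3$. It is obtained from $G_4$ by keeping only the states $abcd$, $abca$, $abcab$, $abac$ and $abcb$, with label $4$ leading from $abcd$ to itself and from $abcb$ to $abac$. Both graphs are strongly connected. Let $\lambda$ be the largest eigenvalue of $G_k$. Then $C_q(k)=\log\lambda$, by [3] for $k=3$ and by Theorem 8 for $k=4$.

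### A. The effect of an edit

For $L\ge2$, let $\Phi_L(x)$ be the label string of $\rho_k(x)$, with each maximal run of non-fresh labels cut down to its first $L$ labels. Duplications do not change $\Phi_L$, by Lemma 3. Let $d$ denote insertion–deletion distance.

**Lemma 15.** *If $x$ and $x'$ differ by one edit, then $d(\Phi_L(x),\Phi_L(x'))\le62L$.*

*Proof.* Let $F(w)$ be the number of fresh positions of $w$. We use three facts.

First, $F(w)$ counts the maximal chains of equal symbols at successive distances at most four. So $F$ is invariant under reversal, and $F(ww')\le F(w)+F(w')$.

Second, the rules do not increase $F$. Every symbol of a deleted loop occurs in the core, so a position that was not fresh does not become fresh.

Third, if position $i$ of a canonical string $u$ is fresh, then $\rho_k(uz)$ begins with $u_1\cdots u_i$ for every $z$. This is because the stack computation deletes only loops, which contain no fresh position. The rules are symmetric under reversal, so the mirror statement also holds.

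Write $x=y\xi z$ and $x'=y\xi'z$ with $|\xi|,|\xi'|\le1$. Split $\rho_k(y)=u'u''$ so that its last fresh position is position $7$ of $u''$. If this is impossible, let $u'$ be empty. In either case $F(u'')\le7$. Split $\rho_k(z)=v''v'$ in the mirror way, so that $F(v'')\le7$.

Let $W=\rho_k(u''\xi v'')$. By the first two facts, $F(W)\le15$. By the third, $W$ begins with the first seven symbols of $u''$ if $u'$ is nonempty. Likewise, it ends with the last seven symbols of $v''$ if $v'$ is nonempty.

The left sides of the rules have length at most eight. So any left side in $u'Wv'$ would lie in $\rho_k(y)$, in $W$ or in $\rho_k(z)$, which is impossible. Hence $\rho_k(x)=u'Wv'$. In the same way, $\rho_k(x')=u'W'v'$ with $F(W')\le15$.

The labels in $u'$ and $v'$ are the same in both strings. Extend the two middle parts over the adjacent runs of non-fresh labels. Each then has at most 15 fresh labels and 16 non-fresh runs, so at most $31L$ of its labels remain after cutting. ∎

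### B. Code construction

Let $1\le p\le\delta_0n$, where $\delta_0>0$ is a small constant. Let $L=4\lceil c\log(n/p)\rceil$, where $c$ is a large constant. Let $\mathcal P(n')$ be the set of label strings of paths of length $n'$ in $G_k$ that start at $abac$ and have at most $L$ consecutive non-fresh labels.

**Lemma 16.** *For $n'\le n$, we have $|\mathcal P(n')|\ge\lambda^{n'}2^{-O(p)}$.*

The proof is in Appendix C. We also use the following result of Cheng, Jin, Li and Wu, obtained independently by Haeupler.

**Theorem 17** ([13], [14]). *Let $1\le e\le m/4$.*

1. *Every $m$-bit string has a sketch of $O(e\log^2(m/e))$ bits. The string can be recovered from its sketch and any string within distance $e$ of it.*
2. *There is a binary code with $m$ message bits and length $m+O(e\log^2(m/e))$ that corrects $e$ insertions and deletions.*

*All the algorithms are deterministic and run in polynomial time.*

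**Construction 3.** Let $E=62Lp$. For $P\in\mathcal P(n')$, form a codeword as follows.

1. Write each label of $P$ with $\lceil\log q\rceil$ bits, and compute a sketch for distance $2E\lceil\log q\rceil$.
2. Pad the sketch to a fixed length $m=O(p\log^3(n/p))$ with $m\ge24E$. Encode it with a binary code of length $m'=O(m)$ correcting $6E$ insertions and deletions.
3. Replace each bit $0$ of the result by the labels $(f_1,2,f_1)$, and each bit $1$ by $(3,2,f_1)$. Call this label string $H$.
4. Output the string that starts with $0102$ and has label string $HP$.

Here $n'=n-4-3m'$. For small $\delta_0$, we have $n'\ge\max(n/2,8E)$, so Theorem 17 applies. The string $0102$ has state $abac$, and both triples in step 3 are cycles at that state. Hence the codeword $x$ is canonical, has length $n$, and satisfies $\Phi_L(x)=HP$.

### C. Redundancy and time complexity

**Theorem 18.** *Construction 3 corrects any number of duplications of length at most $k$ together with $p$ edits. It carries at least*
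$$nC_q(k)-O\big(p\log^3(n/p)\big)$$
*bits. Encoding and decoding take time polynomial in $n$ and the received length, uniformly in $p$. In particular, $\delta n$ edits are corrected at rate $C_q(k)-O(\delta\log^3(1/\delta))$.*

*Proof.* Let $y$ be the received string and $Y=\Phi_L(y)$. By Lemma 15, $d(Y,HP)\le E$. Hence the first $3m'$ labels of $Y$ are within distance $2E$ of $H$, and its last $n'$ labels are within distance $2E$ of $P$.

In the first part, write one bit for each label $2$. This bit is $1$ if the preceding label is $3$, and $0$ otherwise. Applied to $H$, this recovers the encoded sketch. Inserting or deleting a label changes the bit string by distance at most three. So the distance is at most $6E$, and the decoder recovers the sketch. It then recovers $P$ from the last part.

The size bound follows from Lemma 16, since $n-n'=O(p\log^3(n/p))$. Messages are mapped to and from $\mathcal P(n')$ by enumerative coding. The required counts are computed by dynamic programming over the state, the remaining length, and the current number of consecutive non-fresh labels. All other steps are polynomial by Theorem 17. ∎

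For $k=3$ and constant $p$, the code of [1] has smaller redundancy. Theorem 18 extends the range to linear $p$ and to $k=4$.

## VII. Conclusion

One additional reduction rule replaces the unique root for duplications of length at most four, and the resulting canonical strings achieve the zero-error capacity. Together with [2] and [3], this determines the capacity whenever $k\le4$ or $q\le3$. For $q\ge4$ and $k\in\{3,4\}$, efficient codes approach it even when a small constant fraction of edits is added.

The case $q\ge4$, $k\ge5$ remains open. There our results give $\log\mu_k\le C_q(k)\le\log\lambda_q$. It is also open whether confusability is decidable for $k\ge5$, and whether the factor $\log^3(n/p)$ in Theorem 18 can be reduced to $\log(n/p)$.

## Appendix A. Proof of Lemma 1

The rules shorten strings. By Newman's lemma [11], it suffices to show that any two rule applications to one string can be continued to a common string. Each left side has a period equal to its loop length. Its rule can be applied by deleting that many symbols from either end.

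Let two left sides, with cores $v$ and $v'$, overlap in $j$ symbols. Suppose $j\le\min(|v|,|v'|)$. Delete from the start of the earlier left side and from the end of the later one. Neither deletion touches the other left side, so the two applications commute.

Suppose instead that $j>\min(|v|,|v'|)$. We show that both left sides belong to the same rule.

- If one rule is (R1), the overlap is $aa$, which occurs in no other left side.
- If the shorter core belongs to (R2), the other left side contains $abab$, or begins or ends with a pattern $aba$. Only (R2) has this property.
- Otherwise $j\ge4$. Substrings of length four have the pattern $abca$ in (R3), the patterns $abcb$ and $abac$ in (R4), and the pattern $abcd$ in (R5). So the rules coincide.

In each case $j$ is at least the common loop length. The union of the two left sides therefore has this period, and both applications give the same string. ∎

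## Appendix B. Proof of Lemma 13

Duplicating a tight pair $abcd$ inserts the turns $cda,dab,abc,bcd$ after it. They have width $1$, and all earlier tight pairs remain tight. Performing these duplications first, and then the moves (T1) and (T2), produces every member of $\mathcal L(x)$.

For the converse, note that $T(y)\in\mathcal L(y)$. So it suffices to prove $\mathcal L(x')\subseteq\mathcal L(x)$ when $x=yuz$, $x'=yuuz$ and $|u|\le4$.

Increasing a width or removing a tight pair can only shrink the language. A substring of $x'$ with four distinct symbols and length four lies in $yu$, $uz$ or $uu$. So new tight pairs arise only when $u=abcd$. There are three cases.

*At most two distinct symbols in $u$.* The inclusion follows from Lemma 9.

*Three distinct symbols in $u$.* By Lemma 9, the patterns $abc$, $aabc$, $abbc$, $abcc$ and $abca$ act as (T1) on a turn of $u$. The patterns $abcb$ and $abac$ act as (T2). The only difference is that a new turn may be wider.

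Write $\tau=abc$ for the type of the expanded turn, and let $U=\tau([bca][cab]\tau)^*$. Then
$$[\tau][bca][cab][\tau]\subseteq[\tau],\qquad[\tau][cba][\tau]\subseteq[\tau],\qquad U[bca][cab]U\subseteq U.$$
These inclusions absorb the new turns. If the expanded turn is the second of a tight pair, a starred expression from step 2 follows its first copy. That expression repeats a block ending in $[\tau]$, so the same inclusions apply.

*Four distinct symbols in $u$.* The duplication inserts one more period of the cycle $abc,bcd,cda,dab$. Each new tight pair allows only further periods of the same cycle. All of these are already allowed by the expression following the original pair. ∎

## Appendix C. Proof of Lemma 16

Let $(\nu_s)$ be a positive eigenvector of $G_k$ for $\lambda$, and let $\kappa=\max_s\nu_s/\min_s\nu_s$. Consider the Markov chain that takes each edge $s\to s'$ with probability $\nu_{s'}/(\lambda\nu_s)$. A path of length $b$ has probability at most $\kappa\lambda^{-b}$.

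From every state, a fresh label can occur within two steps. So it does occur with probability at least some constant $\sigma>0$. Let $M=\lceil n/p\rceil$. For large $c$, any given $L/2$ consecutive labels are all non-fresh with probability at most
$$(1-\sigma)^{L/4}\le\frac1{2M}.$$

By the union bound, from every state and for every $b\le M$, at least $\lambda^b/(2\kappa)$ paths of length $b$ have no $L/2$ consecutive non-fresh labels. For small $\delta_0$, we have $M\ge L$. Divide the length $n'$ into at most $p$ blocks, all of length $M$ except possibly the last, and choose such a path in each block. The concatenation has fewer than $L$ consecutive non-fresh labels. Hence $|\mathcal P(n')|\ge\lambda^{n'}(2\kappa)^{-p}$. ∎
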